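\documentclass[aps,pra,10pt,a4paper,reprint,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{braket}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The exact extent of quantum advantage in identifying one of two candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the task of Halder and Streltsov, a Manager gives Alice one of $d$ values and gives Bob two candidates for it. Bob must pick the right one after a single message from Alice. A qubit is known to outperform a classical bit with shared randomness. We determine how far this advantage extends. When all pairs are equally likely, a classical message with $2D-1$ levels matches every quantum message of dimension $D$, and one with $2D$ levels matches every $D$-level classical message assisted by unlimited entanglement. These statements hold for all $d$, and both numbers are optimal for large $d$. The second rests on a sharp inequality for mixed states, which shows that the dimension witness of Brunner, Navascu\'es and V\'ertesi remains valid when only the guessing probability is bounded. It gives the exact success probability of an entanglement-assisted bit for every $d$, and the exact large-$d$ limit for every $D$. We then let the Manager favor some pairs over others. With a topological argument we prove that, for every $D\geq2$, some distribution of pairs makes a $D$-dimensional quantum message strictly better than $2D-1$ classical levels with unlimited shared randomness. In particular, a qubit outperforms a trit. This is the largest possible separation for a qubit, since four classical levels match even an entanglement-assisted bit for every distribution.
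\end{abstract}
\maketitle

\section{Introduction}
Communication tasks give an operational way of comparing a quantum message with a classical one. Alice holds an input, Bob holds another, and Bob has to answer a question about Alice's input with the help of a short message from her. There are two common ways to make the comparison. One can fix the size of the message and compare success probabilities. Alternatively, one can fix the performance and ask how large a classical message must be to reach it.

Halder and Streltsov \cite{Halder23} studied both approaches in a single task. A Manager gives Alice one of $d$ values and tells Bob a pair containing that value. Bob has to say which member of the pair Alice holds. For $d=3$ and $d=4$ they obtained qubit success probabilities of about $0.933$ and $0.908$, whereas a classical bit (cbit) gives $5/6$ even with shared randomness. They also found a separation that grows with $d$. That separation concerns deterministic classical encodings, and they point out that it does not allow shared randomness.

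For the first approach, the closest earlier work is by Brunner, Navascu\'es and V\'ertesi \cite{Brunner13}. Their linear dimension witness is, up to normalization, the success probability of this task. They bounded it for quantum messages of any dimension $D$, and their bound is attained only if suitable equiangular states exist. The proof reduces the problem to pure states in $\mathbb{C}^D$, so it does not cover shared entanglement. Manna, Chaturvedi and Saha \cite{Manna24} replaced the dimension constraint by a bound on the probability of guessing Alice's input, and exhibited quantum advantages for small numbers of inputs. Ref.~\cite{Manna26} transferred the qubit strategies to a cbit assisted by entanglement. To our knowledge, the optimum for general $d$ was not known in either of these two settings.

For the second approach, one may appeal to classical simulation. Two cbits and shared randomness simulate a qubit \cite{Toner03,Renner23}, while certain qubit statistics cannot be reproduced by a trit \cite{Renner23,Schlosser26}. For $D\geq4$, no bounded classical message suffices \cite{deGois26}. These results do not decide the classical cost of the present task. A classical strategy here need not reproduce any statistics. It only has to distinguish the candidates at least as well on average.

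In this work we find that cost, always granting the classical players unlimited shared randomness. In the original task with large $d$, a quantum message of dimension $D$ costs exactly $2D-1$ classical levels, and an entanglement-assisted message with $D$ levels costs exactly $2D$. The main tool for the latter is an extension of the inequality of Ref.~\cite{Brunner13} to mixed states of arbitrary dimension. As an application, we show that quantum communication can reduce the probability of guessing Alice's input by a factor approaching two, and never by more.

We then show that the bound $2D-1$ can be broken, for every $D$, merely by changing how often the Manager chooses each pair. Thus the advantage of a qubit over a cbit in Ref.~\cite{Halder23} becomes an advantage over a trit, and it cannot be pushed further. The proof uses the Borsuk--Ulam theorem. It establishes that a suitable finite distribution exists, without exhibiting one.

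Below we define the task, treat the uniform distribution and its applications, and then turn to general distributions.

\section{The task}
Let $w$ be a probability distribution on the two-element subsets of $\{1,\dots,d\}$, known to everyone. The Manager draws a pair $\{x,y\}$ with probability $w_{xy}$ and sends it to Bob. Alice receives one member of the pair, chosen by a fair coin. She sends one message, and Bob guesses her value. The task of Ref.~\cite{Halder23} has uniform $w$.

We write the average success probability as $p=(1+\beta)/2$ and call $\beta$ the {\it bias}. Let $\sigma_x$ be the state of everything Bob holds after the message when Alice's value is $x$. By Helstrom's theorem \cite{Helstrom76}, his best measurements give
\begin{equation}\label{eq:bias}
\beta=\sum_{x<y}w_{xy}T_{xy},\qquad T_{xy}=T(\sigma_x,\sigma_y),
\end{equation}
where $T(\sigma,\omega)=\frac12\|\sigma-\omega\|_1$. For pure states, $T(\psi,\phi)=\sqrt{1-|\langle\psi|\phi\rangle|^2}$.

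\begin{definition}
The supremum of the bias is denoted by $C_M(w)$ for a classical message with $M$ levels, by $Q_D(w)$ for a quantum message of dimension $D$, and by $E_D(w)$ for a classical message with $D$ levels assisted by an arbitrary shared state. Shared randomness is allowed in all three cases. For uniform $w$ we write $C_M(d)$, $Q_D(d)$ and $E_D(d)$.
\end{definition}

\noindent
Throughout, $d,D\geq2$. The shared state lives on a tensor product of separable Hilbert spaces, and Bob's measurement may depend on the message. A sum $\sum_{x,y}$ runs over all $d^2$ ordered pairs.

By linearity, shared randomness does not increase the optimal average bias. It does allow the parties to relabel the values by a random permutation, which makes the success probability the same for all inputs. Our results for uniform $w$ therefore also describe the worst-case success probability.

{\it Classical case}: An optimal classical encoding can be taken deterministic. It is a coloring $c$ of the values with $M$ colors, so
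\begin{equation}\label{eq:color}
C_M(w)=\max_c\sum_{x<y}w_{xy}\,\mathbf{1}[c(x)\neq c(y)].
\end{equation}
For uniform $w$ the color classes should be as equal as possible. If $r$ is the remainder of $d$ modulo $M$, this gives the known value \cite{Brunner13}
\begin{equation}\label{eq:classical}
d(d-1)\,C_M(d)=d^2\Big(1-\frac1M\Big)-\frac{r(M-r)}{M}.
\end{equation}
The last fraction is at most $M/4$, and $C_M(d)=1$ for $d\leq M$.

\subsection{Quantum messages of arbitrary dimension}
By convexity, an unassisted Alice may use pure states. The uniform task then asks for the largest sum of distances between $d$ points of a complex projective space. The leading term of this sum is known from Stolarsky's invariance principle and its projective version \cite{Stolarsky73,Skriganov18}. To compare with (\ref{eq:classical}) at every $d$, we need an explicit correction term as well.

\begin{proposition}\label{prop:qudit}
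For all $d$ and $D$,
\begin{equation}\label{eq:qudit}
1-\frac{1}{2D-1}\leq Q_D(d)\leq C_{2D-1}(d).
\end{equation}
If $d>(2D-2)^2$, then $Q_D(d)>C_{2D-2}(d)$. For such $d$, exactly $2D-1$ classical levels are needed to match the quantum message.
\end{proposition}

\begin{proof}
Put $M=2D-1$, $b_j=4^{-j}\binom{2j}{j}$ and $N_j=\binom{D+j-1}{j}$. For $0\leq t\leq1$,
\[
1-\sqrt{1-t}=\sum_{j\geq1}a_jt^j,\qquad a_j=b_{j-1}-b_j=\frac{b_{j-1}}{2j}.
\]
From $N_j/N_{j-1}=(D+j-1)/j$ we get $b_{j-1}/N_{j-1}-b_j/N_j=Ma_j/N_j$. Telescoping gives, for $k\geq0$,
\begin{equation}\label{eq:tails}
\sum_{j>k}a_j=b_k,\qquad\sum_{j>k}\frac{a_j}{N_j}=\frac{b_k}{MN_k}.
\end{equation}
For independent Haar-random states, $|\langle\psi|\phi\rangle|^{2j}$ has mean $1/N_j$. Hence
\begin{equation}\label{eq:haar}
\mathbb{E}\,T(\psi,\phi)=1-1/M,
\end{equation}
and a random encoding proves the lower bound.

Now take any $d$ pure states and let $t_{xy}=|\langle\psi_x|\psi_y\rangle|^2$. The operator $\sum_x(\ket{\psi_x}\!\bra{\psi_x})^{\otimes j}$ has trace $d$ and rank at most $N_j$, which gives the Welch bound $\sum_{x,y}t_{xy}^j\geq d^2/N_j$ \cite{Welch74}. The diagonal terms give $\sum_{x,y}t_{xy}^j\geq d$. We use the first bound for $j\leq k$ and the second for $j>k$. By (\ref{eq:tails}),
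\begin{equation}\label{eq:delta}
\begin{gathered}
\sum_{x,y}T_{xy}\leq d^2\Big(1-\frac1M\Big)-\Delta_k,\\
\Delta_k=d\,b_k\Big(1-\frac{d}{MN_k}\Big).
\end{gathered}
\end{equation}
By (\ref{eq:classical}), it remains to find, for $d>M$, some $k$ with $\Delta_k\geq r(M-r)/M$.

If $d\geq2M$, take $k=\lfloor2d/M\rfloor$. Then $N_k\geq k+1>2d/M$. Also $b_k\geq1/(2\sqrt k)$, since $kb_k^2$ is increasing and equals $1/4$ at $k=1$. Therefore
\[
\Delta_k\geq\frac{d}{4\sqrt k}\geq\frac14\sqrt{\frac{dM}{2}}\geq\frac M4.
\]

If $M<d<2M$, take $k=3$. For $D=2$ we have $d\leq5$ and $MN_3=12$. For $D\geq3$ we have $N_3\geq10$. In both cases $d/(MN_3)\leq5/12$, so $\Delta_3\geq35d/192$. Since $d=M+r$, putting $z=r/M$ gives
\[
\frac{r(M-r)}{Md}=\frac{z(1-z)}{1+z}\leq3-2\sqrt2<\frac{35}{192}.
\]
This proves (\ref{eq:qudit}).

Finally, (\ref{eq:classical}) gives $C_{2D-2}(d)\leq\frac{d}{d-1}\frac{2D-3}{2D-2}$. This is smaller than $\frac{2D-2}{2D-1}$ when $d>(2D-2)^2$.
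\end{proof}

In our notation, the bound of Ref.~\cite{Brunner13} is
\begin{equation}\label{eq:bnv}
Q_D(d)\leq B_D(d):=\sqrt{\frac{d}{d-1}\Big(1-\frac1D\Big)}.
\end{equation}
Its limit $\sqrt{1-1/D}$ is strictly larger than the true limit $1-1/(2D-1)$. We show next that $\sqrt{1-1/D}$ is the true limit for a different resource.

\subsection{Messages assisted by entanglement}
With shared entanglement, Bob's states are mixed and their dimension is unrestricted. They obey a standard constraint, see for instance Ref.~\cite{Tavakoli21}. If Alice sends one of $D$ symbols, then
\[
\sigma_x=\sum_{m}\ket{m}\!\bra{m}\otimes\rho_{m|x},\qquad\sum_m\rho_{m|x}=\rho_B,
\]
where $\rho_{m|x}\geq0$ and $\rho_B$ is Bob's initial state. Thus $\sigma_x\leq I_D\otimes\rho_B$ for all $x$, and the right side has trace $D$. This constraint alone suffices.

\begin{proposition}\label{prop:ineq}
Let $\sigma_1,\dots,\sigma_d$ be states on a separable Hilbert space. Suppose $\sigma_x\leq\tau$ for all $x$, with $\tr\tau=L<\infty$. Then
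\begin{equation}\label{eq:ineq}
\sum_{x,y}T(\sigma_x,\sigma_y)^2\leq d^2\Big(1-\frac1L\Big).
\end{equation}
In particular, their bias in the uniform task is at most $B_L(d)$.
\end{proposition}

\noindent
The case $\tau=I_D$ is the quadratic witness of Ref.~\cite{Brunner13}. Our proof replaces the squared overlap of pure states by the harmonic mean of the Nussbaum--Szko{\l}a distributions \cite{Nussbaum09}. Cheng and Liu \cite{Cheng26} showed that this quantity determines the error of binary discrimination within a factor of two. They also bounded the error for many states by a sum of pairwise errors (see also Ref.~\cite{Lee26}). Such union bounds become trivial in our regime, where $d$ grows and the pairwise errors stay fixed. We use instead that the harmonic mean is a positive semidefinite kernel.

\begin{proof}
Let $A$ and $B$ be positive trace-class operators with complete eigenbases $\{e_i\}$, $\{f_j\}$ and eigenvalues $\lambda_i$, $\mu_j$. Define
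\[
H(A,B)=\sum_{i,j}\frac{2\lambda_i\mu_j}{\lambda_i+\mu_j}\,|\langle e_i|f_j\rangle|^2,
\]
omitting terms with $\lambda_i=\mu_j=0$. We need three properties.

First, $H$ is an inner product. Associate with $A$ the function $\Phi_A(s)=\sqrt2\,Ae^{-sA}$, $s>0$. Integrating term by term,
\[
H(A,B)=\int_0^\infty\tr[\Phi_A(s)\Phi_B(s)]\,ds=:\langle\Phi_A,\Phi_B\rangle.
\]
This is the real inner product on square-integrable functions whose values are Hermitian Hilbert--Schmidt operators. In particular, $\|\Phi_A\|^2=H(A,A)=\tr A$.

Second, $H$ is monotone in $B$. Indeed,
\[
H(A,B)=2\sum_{i:\lambda_i>0}\lambda_i\bra{e_i}I-\lambda_i(\lambda_iI+B)^{-1}\ket{e_i},
\]
and inversion reverses the operator order.

Third, if $A$ and $B$ are states, then
\begin{equation}\label{eq:TH}
T(A,B)^2\leq1-H(A,B).
\end{equation}
This follows from the same Cauchy--Schwarz argument as its familiar classical counterpart. Choose a Hermitian unitary $W$ with $\tr W(A-B)=2T(A,B)$. Then
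\[
2T(A,B)=\sum_{i,j}\bra{f_j}W\ket{e_i}(\lambda_i-\mu_j)\langle e_i|f_j\rangle.
\]
The square of this sum is at most the product of
\begin{align*}
\sum_{i,j}(\lambda_i+\mu_j)\,|\!\bra{f_j}W\ket{e_i}\!|^2&=2,\\
\sum_{i,j}\frac{(\lambda_i-\mu_j)^2}{\lambda_i+\mu_j}\,|\langle e_i|f_j\rangle|^2&=2-2H(A,B),
\end{align*}
which proves (\ref{eq:TH}).

Now put $\Phi_x=\Phi_{\sigma_x}$ and $\Psi=\Phi_\tau/\sqrt L$. These are unit vectors. Monotonicity gives $H(\sigma_x,\tau)\geq H(\sigma_x,\sigma_x)=1$. Hence
\begin{equation}\label{eq:vectors}
\langle\Phi_x,\Psi\rangle\geq\frac{1}{\sqrt L},\qquad0\leq\langle\Phi_x,\Phi_y\rangle\leq1-T_{xy}^2.
\end{equation}
It follows that
\[
\sum_{x,y}(1-T_{xy}^2)\geq\Big\|\sum_x\Phi_x\Big\|^2\geq\Big\langle\sum_x\Phi_x,\Psi\Big\rangle^2\geq\frac{d^2}{L}.
\]
This is (\ref{eq:ineq}). The last claim follows from $d(d-1)\beta^2\leq\sum_{x,y}T_{xy}^2$.
\end{proof}

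The vector $\Psi$ plays the role of the handle in Lov\'asz's umbrella construction \cite{Lovasz79}. Bounds of that type are known for entanglement-assisted source coding with zero error \cite{Briet13}, and (\ref{eq:vectors}) allows arbitrary error. For one cbit, it solves the task for every distribution.

\begin{proposition}\label{prop:bit}
For every $w$,
\begin{equation}\label{eq:bit}
E_2(w)=\max\ \frac12\sum_{x<y}w_{xy}\,|v_x-v_y|,
\end{equation}
where the maximum is over unit vectors $v_1,\dots,v_d\in\mathbb{R}^d$. In the uniform task, the optimal success probability of an entanglement-assisted cbit is
\begin{equation}\label{eq:bitvalue}
p=\frac12+\frac12\sqrt{\frac{d}{2(d-1)}}.
\end{equation}
\end{proposition}

\begin{proof}
Take any strategy and use (\ref{eq:vectors}) with $L=2$. Put $h_x=\langle\Phi_x,\Psi\rangle\geq1/\sqrt2$ and $u_x=\Phi_x/h_x-\Psi$. Then $\|u_x\|^2=h_x^{-2}-1\leq1$, and
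\[
\langle u_x,u_y\rangle=\frac{\langle\Phi_x,\Phi_y\rangle}{h_xh_y}-1\leq1-2T_{xy}^2.
\]
Extend each $u_x$ to a unit vector $v_x$ by adding a component in a new orthogonal direction, one for each $x$. Inner products with $x\neq y$ do not change, so $T_{xy}\leq|v_x-v_y|/2$. The $v_x$ span at most $d$ dimensions. This proves the upper bound in (\ref{eq:bit}).

For the converse we use Tsirelson's construction \cite{Tsirelson87}. Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian unitaries on $\mathbb{C}^n$ and put $A_x=\sum_k(v_x)_k\gamma_k$. Alice measures the transpose of $A_x$ on her half of a maximally entangled state and sends the outcome. Then $\rho_{\pm|x}=(I\pm A_x)/(2n)$. Since $(A_x-A_y)^2=|v_x-v_y|^2I$, we get $T_{xy}=|v_x-v_y|/2$.

The vertices of a regular simplex give $T_{xy}=B_2(d)$ for all $x\neq y$. For uniform $w$ this is optimal by Proposition \ref{prop:ineq}.
\end{proof}

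\begin{remark}
Restricting (\ref{eq:bit}) to Bloch vectors gives $Q_2(w)$, so $Q_2(w)\leq E_2(w)$, in agreement with Ref.~\cite{Manna26}. For $d=3,4$, the value (\ref{eq:bitvalue}) equals the qubit values of Ref.~\cite{Halder23}. For every $d\geq5$, it exceeds the success probability of every unassisted qubit strategy. Indeed, reaching $B_2(d)$ forces all $T_{xy}$ with $x\neq y$ to be equal, and $\mathbb{R}^3$ has no five equidistant points.
\end{remark}

We now allow any number of levels.

\begin{proposition}\label{prop:assisted}
For all $d$ and $D$,
\begin{equation}\label{eq:assisted}
\sqrt{1-\frac1D}\leq E_D(d)\leq\min\{B_D(d),\,C_{2D}(d)\}.
\end{equation}
Thus $E_D(d)\to\sqrt{1-1/D}$ as $d\to\infty$. If $d\geq2(2D-1)^2$, then $E_D(d)>C_{2D-1}(d)\geq Q_D(d)$. For such $d$, exactly $2D$ classical levels are needed to match the assisted message.
\end{proposition}

\begin{proof}
Proposition \ref{prop:ineq} gives $E_D(d)\leq B_D(d)$. By the inequality of arithmetic and geometric means,
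\begin{align*}
d(d-1)B_D(d)&=\sqrt{d(d-1)\cdot d^2(1-1/D)}\\
&\leq d^2\Big(1-\frac{1}{2D}\Big)-\frac d2.
\end{align*}
For $d>2D$, comparison with (\ref{eq:classical}) gives $B_D(d)\leq C_{2D}(d)$. For $d\leq2D$ we have $C_{2D}(d)=1$.

For the lower bound, Alice uses mutually unbiased measurements, of which arbitrarily many exist with a fixed number of outcomes \cite{Farkas23}. Explicitly, let $X$ and $Z$ be the shift and clock matrices on $\mathbb{C}^D$, let $\zeta=e^{2\pi i/D}$, and put
\[
U_x=Z^{\otimes(x-1)}\otimes X\otimes I^{\otimes(d-x)}.
\]
These act in dimension $n=D^d$. They satisfy $U_x^D=I$ and, for $x\neq y$, $U_xU_y=\zeta^{\pm1}U_yU_x$. The spectral projectors $P_{m|x}=\frac1D\sum_{k=0}^{D-1}\zeta^{-mk}U_x^k$ have rank $n/D$. For $x\neq y$ and $0<k<D$, the operator $U_y^k$ maps each eigenspace of $U_x$ to a different one. Therefore
\[
P_{m|x}P_{m|y}P_{m|x}=P_{m|x}/D.
\]
All principal angles between the two ranges thus have squared cosine $1/D$. Consequently, the nonzero eigenvalues of $P_{m|x}-P_{m|y}$ are $\pm\sqrt{1-1/D}$, each with multiplicity $n/D$. Alice measures the transposed projectors on a maximally entangled state and sends $m$. Then $\rho_{m|x}=P_{m|x}/n$, and $T_{xy}=\sqrt{1-1/D}$ for all $x\neq y$.

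Finally, if $d\geq2(2D-1)^2$, then
\[
\Big(1-\frac1d\Big)^2>1-\frac{1}{(2D-1)^2}=\frac{4D(D-1)}{(2D-1)^2}.
\]
This rearranges to $\sqrt{1-1/D}>\frac{d}{d-1}\frac{2D-2}{2D-1}$, and the right side is at least $C_{2D-1}(d)$.
\end{proof}

\begin{remark}
Proposition \ref{prop:assisted}, with $D$ replaced by $D^2$, also holds for an entanglement-assisted quantum message of dimension $D$. The lower bound follows by dense coding. For the upper bound, averaging $\sigma_x$ over the $D^2$ Weyl unitaries on the message gives $(I_D/D)\otimes\rho_B$. Hence $\sigma_x\leq D\,I_D\otimes\rho_B$, and Proposition \ref{prop:ineq} applies with $L=D^2$.
\end{remark}

\subsection{Application of the bounds}
The Manager can estimate $\beta$ from the inputs and Bob's answers alone, so each bound above gives a semi-device-independent test. Suppose, for example, that the message is known to be two-dimensional, but it is not known whether it is classical or quantum. A separable shared state is no more useful than shared randomness. By Proposition \ref{prop:qudit}, observing $\beta>2d/[3(d-1)]$ in the uniform task certifies entanglement. By Proposition \ref{prop:bit}, an assisted cbit passes this test for all $d\geq10$.

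We can also drop every assumption on the size of the message. Let $G$ be the largest probability with which Bob could guess a uniformly distributed $x$ from $\sigma_x$ if he were not told a pair. This is the {\it distinguishability} of Refs.~\cite{Manna24,Manna26}. They measure quantum advantage by the ratio of the smallest classical $G$ to the smallest quantum $G$ at a given success probability. The ratio is unbounded for random access codes and for certain equality problems \cite{Manna24}. In the present task we can find its supremum exactly.

\begin{proposition}\label{prop:leak}
Every finite-dimensional strategy with bias $\beta\geq0$ in the uniform task satisfies
\begin{equation}\label{eq:leak}
G\geq\frac{1}{1+(d-1)(1-\beta^2)}.
\end{equation}
The ratio of the smallest classical $G$ to the smallest quantum $G$ is less than $2$ for all $d$ and $\beta$, and its supremum is $2$.
\end{proposition}

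\begin{proof}
By duality for minimum-error discrimination \cite{Yuen75}, $dG$ is the least trace of an operator $\tau$ with $\tau\geq\sigma_x$ for all $x$. Proposition \ref{prop:ineq} with $L=dG$ gives $(d-1)\beta^2\leq d-1/G$, which is (\ref{eq:leak}).

Put $s=1+(d-1)(1-\beta)$. As $1-\beta^2\leq2(1-\beta)$, we have $G\geq1/(2s-1)$. Classically, Alice can announce a uniformly random $k$-element set containing her value. This has bias $1-(k-1)/(d-1)$ and guessing probability $1/k$. She reaches bias $\beta$ by mixing the sizes $k=\lfloor s\rfloor$ and $k+1$ so that the mean size is $s$. The guessing probability is then
\[
\frac{2k+1-s}{k(k+1)}<\frac{2}{2s-1}\leq2G,
\]
because $(2k+1-s)(s-\frac12)\leq(k+\frac14)^2<k(k+1)$.

For sharpness, take $\beta=1-1/(2D-1)$. A quantum message of dimension $D$ reaches it with $dG\leq D$. Consider a classical encoding $q_x(m)$, where $m$ includes any shared randomness. With $t_m=\max_xq_x(m)$, we have $\sum_mt_m=dG$ and $\min\{q_x(m),q_y(m)\}\geq q_x(m)q_y(m)/t_m$. Hence
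\[
d^2-d(d-1)\beta\geq\sum_m\frac{\big(\sum_xq_x(m)\big)^2}{t_m}\geq\frac{d^2}{dG}.
\]
So classically $dG\geq[1-(1-1/d)\beta]^{-1}$, which tends to $2D-1$ as $d\to\infty$. The supremum is therefore at least $(2D-1)/D$ for every $D$.
\end{proof}

\subsection{A larger quantum-classical separation}
By Proposition \ref{prop:qudit}, a qubit never beats a trit when all pairs are equally likely. We now show that this changes for other distributions.

\begin{proposition}\label{prop:main}
For every $D\geq2$, there are a finite $d$ and a distribution $w$ such that
\begin{equation}\label{eq:main}
Q_D(w)>C_{2D-1}(w).
\end{equation}
In particular, an unassisted qubit can outperform a trit with unlimited shared randomness. On the other hand, for every $w$,
\begin{equation}\label{eq:four}
Q_2(w)\leq E_2(w)\leq C_4(w).
\end{equation}
\end{proposition}

\noindent
For large $D$, much larger separations are known from pairs of orthogonal states \cite{Buhrman98}. Orthogonal pairs give no advantage for a qubit, because each qubit state is orthogonal to only one other. The content of (\ref{eq:main}) is that it holds in every dimension, including the smallest.

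The proof has two steps. If (\ref{eq:main}) failed for all $w$, a random coloring would have to separate states with probability {\it exactly} equal to their trace distance. We then show that no such coloring exists, even on the Bloch sphere. The second step concerns the existence of a locality-sensitive hash family in the sense of Ref.~\cite{Charikar02}. The use of the Borsuk--Ulam theorem to rule out colorings is familiar from Ref.~\cite{Lovasz78}.

\begin{definition}
A random coloring $c$ of a finite set $F$ of pure states is {\rm exact} if $\Pr[c(u)\neq c(v)]=T(u,v)$ for all $u,v\in F$.
\end{definition}

\begin{lemma}\label{lem:exact}
Let $M=2D-1$, and suppose that $Q_D(w)\leq C_M(w)$ for all $d$ and $w$. Then every finite set $F$ of pure states in $\mathbb{C}^D$ has an exact random coloring with $M$ colors.
\end{lemma}

\begin{proof}
For a finite list of pure states $\psi_x$, consider the zero-sum game in which one player chooses a coloring of the list, the other chooses a pair, and the first receives $\mathbf{1}[c(x)\neq c(y)]-T(\psi_x,\psi_y)$. By (\ref{eq:color}), the hypothesis and the minimax theorem, some random coloring satisfies
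\[
e(x,y):=\Pr[c(x)\neq c(y)]-T(\psi_x,\psi_y)\geq0
\]
for all $x,y$.

Choose unitaries $V_1,V_2,\dots$ on $\mathbb{C}^D$ whose empirical distributions converge weakly to the Haar measure. Apply the preceding observation to the list of states $V_iu$, with $i\leq N$ and $u\in F$. We write $iu$ for the label of $V_iu$. Any coloring with $M$ colors separates at most a fraction $1-1/M$ of all ordered pairs of labels, diagonal included. By (\ref{eq:haar}), the average trace distance over these pairs tends to the same number. Since $e\geq0$,
\[
\eta_N:=\frac{1}{N^2}\sum_{i,j\leq N}\sum_{u,v\in F}e(iu,jv)\longrightarrow0.
\]

Fix $\delta>0$ and let $J_{iu}=\{j\leq N:T(V_iu,V_ju)<\delta\}$. There is $\kappa>0$ such that $|J_{iu}|\geq\kappa N$ for all $i$, all $u$ and all large $N$. Indeed, cover the pure states by finitely many open balls of radius $\delta/2$. For each $u$, each ball contains a positive limiting fraction of the states $V_ju$.

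Both $T$ and the probability of different colors obey the triangle inequality. For $j\in J_{iu}$ this gives
\[
e(iu,iv)\leq2\delta+e(iu,ju)+e(ju,iv).
\]
Averaging over $j\in J_{iu}$ and then over $i$, we find
\[
0\leq\frac1N\sum_ie(iu,iv)\leq2\delta+\frac{2\eta_N}{\kappa}.
\]
Now color $F$ by $u\mapsto c(iu)$, with $i$ uniformly random and independent of $c$. For large $N$, each pair $u,v$ is separated with probability within $3\delta$ of $T(u,v)$. The distributions on $M$-colorings of $F$ form a compact set, and a limit point as $\delta\to0$ is exact.
\end{proof}

\begin{lemma}\label{lem:none}
There is a finite set of pure qubit states that has no exact random coloring, whatever the number of colors.
\end{lemma}

\begin{proof}
We identify states with unit Bloch vectors. Vectors at angle $\theta$ have $T=\sin(\theta/2)$.

Divide each face of a regular octahedron into $n^2$ congruent triangles and project radially onto the sphere. This gives a centrally symmetric triangulation with $8n^2$ triangles and $12n^2$ edges. Each edge has angular length at most $\varepsilon=\sqrt6/n$. Let $F_n$ consist of the vertices, the finitely many auxiliary points specified in Steps 2 and 3, and the antipodes of all these points. Suppose $c$ is an exact random coloring of $F_n$. We derive a contradiction for large $n$. All implied constants below are absolute. Note that, with probability one, $c(u)\neq c(-u)$ for all $u\in F_n$.

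{\it Step 1: colors along an arc.} Let $p_0,\dots,p_m\in F_n$ lie in this order on a great-circle arc of length $\theta\leq\pi$ from $p_0$ to $p_m$, with consecutive angles $\theta_k$. The random variable
\[
Y=\sum_{k=1}^m\mathbf{1}[c(p_{k-1})\neq c(p_k)]-\mathbf{1}[c(p_0)\neq c(p_m)]
\]
is nonnegative. It is at least $1$ if some $p_k$ has a color outside $\{c(p_0),c(p_m)\}$. The probability of that event is therefore at most
\begin{equation}\label{eq:arc}
\mathbb{E}Y=\sum_k\sin\frac{\theta_k}{2}-\sin\frac\theta2\leq\frac\theta2-\sin\frac\theta2\leq\frac{\theta^3}{48}.
\end{equation}

{\it Step 2: a triangle has three colors with probability $O(\varepsilon^3)$.} Let $u_1,u_2,u_3$ be the vertices of a triangle. For $(a,b)\in\{-1,0,1,2\}^2$, include in $F_n$ the unit vector in the direction
\[
u_1+a(u_2-u_1)+b(u_3-u_1),
\]
and call its color $c(a,b)$. These points lie within angle $O(\varepsilon)$ of $u_1$. Radial projection maps line segments to great-circle arcs and preserves the order along them. By (\ref{eq:arc}), the following rule holds except with probability $O(\varepsilon^3)$: in every collinear triple of the grid, the middle point has the color of one of the two ends.

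This rule excludes three different colors at the vertices. Suppose $c(0,0)=1$, $c(1,0)=2$ and $c(0,1)=3$. The rule forces $c(2,0)=2$ and $c(0,2)=3$, and then $c(1,1)\in\{2,3\}$. By the symmetry exchanging the two coordinates and the colors $2$ and $3$, we may assume $c(1,1)=2$. We apply the rule to four more triples:
\[
\begin{array}{lcl}
(1,1),\ (0,1),\ (-1,1)&\Rightarrow&c(-1,1)=3,\\
(-1,1),\ (0,0),\ (1,-1)&\Rightarrow&c(1,-1)=1,\\
(1,-1),\ (1,1),\ (1,2)&\Rightarrow&c(1,2)=2,\\
(1,0),\ (0,0),\ (-1,0)&\Rightarrow&c(-1,0)=1.
\end{array}
\]
The collinear triple $(-1,0),(0,1),(1,2)$ now has colors $1,3,2$, which violates the rule.

{\it Step 3: an edge is swapped with probability $O(\varepsilon^3)$.} Call an edge $uv$ {\it swapped} if $c(u)=c(-v)$ and $c(v)=c(-u)$. Include in $F_n$ the points $p_0=u,p_1,\dots,p_n=v$ dividing the edge into $n$ equal arcs. We apply (\ref{eq:arc}) to these points and to their antipodes. Except with probability $\varepsilon^3/24$, each of the two arcs carries only the colors of its endpoints.

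Suppose this holds and the edge is swapped. Then $c(v)=c(-u)\neq c(u)$, and all points $\pm p_k$ have one of these two colors. For some $k$ we have $c(p_{k-1})\neq c(p_k)$. Since also $c(-p_k)\neq c(p_k)$, it follows that $c(p_{k-1})=c(-p_k)$. But these two points are at angle at least $\pi-\varepsilon/n$. By exactness, for each $k$ they have equal colors with probability at most
\[
1-\cos\frac{\varepsilon}{2n}\leq\frac{\varepsilon^2}{8n^2}.
\]
Summing over $k$, the edge is swapped with probability at most $\varepsilon^3/24+\varepsilon^2/(8n)=O(\varepsilon^3)$.

{\it Step 4: the topological obstruction.} There are $O(\varepsilon^{-2})$ edges and triangles. By a union bound, for large $n$ some realization of $c$ has no three-colored triangle, no swapped edge, and no vertex with $c(u)=c(-u)$. Fix this coloring.

Assign a standard basis vector $\mathbf{e}_a$ to each color $a$ that occurs. Put $f(u)=\mathbf{e}_{c(u)}$ at the vertices, and extend $f$ linearly on each triangle, using the barycentric coordinates inherited from the octahedron. No triangle has three colors, so $f$ maps the sphere continuously into the complete graph with vertices $\mathbf{e}_a$. The sphere is simply connected, so $f$ lifts to the universal cover of this graph, which is a tree. By compactness, the image of the lift lies in a finite subtree, and a finite tree embeds in the plane. The Borsuk--Ulam theorem says that every continuous map from the sphere to the plane takes equal values at some pair of antipodes. Hence $f(z)=f(-z)$ for some $z$.

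Let $z$ have barycentric coordinates $\alpha_1,\alpha_2,\alpha_3$ in a triangle $u_1u_2u_3$. By central symmetry,
\begin{equation}\label{eq:flow}
\sum_{k=1}^3\alpha_k\mathbf{e}_{c(u_k)}=\sum_{k=1}^3\alpha_k\mathbf{e}_{c(-u_k)}.
\end{equation}
For each $k$ with $\alpha_k>0$, draw an arrow from $c(u_k)$ to $c(-u_k)$. By (\ref{eq:flow}), every color with an incoming arrow has an outgoing one. So there is a directed cycle, of length one, two or three. Length one gives a vertex with $c(u_k)=c(-u_k)$. Length two gives a swapped edge. Length three gives a three-colored triangle. All three have been excluded, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Embed the set of Lemma \ref{lem:none} in a two-dimensional subspace of $\mathbb{C}^D$. It has no exact random coloring, so the hypothesis of Lemma \ref{lem:exact} is false. This proves (\ref{eq:main}).

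We have already seen that $Q_2(w)\leq E_2(w)$. For the remaining inequality, take optimal vectors in (\ref{eq:bit}) and use random hyperplanes, as in Ref.~\cite{Goemans95}. The parties share two independent standard Gaussian vectors $g_1,g_2$. Alice sends the signs of $g_1\cdot v_x$ and $g_2\cdot v_x$. If $v_x$ and $v_y$ are at angle $\pi-\alpha$, their messages coincide with probability $(\alpha/\pi)^2$. By concavity, $\sin(\alpha/4)\geq(\alpha/\pi)\sin(\pi/4)$ on $[0,\pi]$. Thus
\[
1-\Big(\frac\alpha\pi\Big)^2\geq1-2\sin^2\frac\alpha4=\cos\frac\alpha2=\frac{|v_x-v_y|}{2}.
\]
Averaging over pairs gives $C_4(w)\geq E_2(w)$.
\end{proof}

\begin{remark}
The inequality (\ref{eq:main}) is strict and concerns a finite task, so the advantage survives sufficiently weak noise. It also implies that any exact classical simulation of a $D$-dimensional quantum message needs at least $2D$ levels. For $D=2$, this recovers the lower bound of Ref.~\cite{Renner23} without numerical computation, using only the probabilities of distinguishing pairs of states.
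\end{remark}

\section{Conclusion}
We have measured the quantum advantage in the task of Ref.~\cite{Halder23} against classical players with unlimited shared randomness. For uniformly chosen pairs and large $d$, the classical cost is exactly $2D-1$ levels for a quantum message of dimension $D$. It is $2D$ levels for an entanglement-assisted classical message with $D$ levels, and $2D^2$ levels for an entanglement-assisted quantum message of dimension $D$. As $d\to\infty$, the optimal success probabilities of a cbit, a qubit and an assisted cbit tend to $3/4$, $5/6$ and $(2+\sqrt2)/4$. For the assisted cbit we have found the optimum at every $d$. The underlying inequality also shows that the advantage measured by distinguishability has supremum two.

When the Manager may choose the distribution of pairs, $2D-1$ classical levels are no longer enough in any dimension. A qubit then outperforms a trit, and four classical levels are necessary and sufficient to match it for all distributions.

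Several questions remain open. Our proof of Proposition \ref{prop:main} gives no useful estimate of $d$ or of the size of the advantage over a trit, and an experiment would need a small explicit example. We have not determined $Q_D(d)$ at each finite $d$, nor $E_D(d)$ at each finite $d$ when $D\geq3$. It would also be interesting to know how many classical levels match a qutrit for all distributions. By Proposition \ref{prop:main}, at least six are needed.

\begin{thebibliography}{99}
\bibitem{Halder23} S. Halder and A. Streltsov, Quantum advantage in a unified scenario and secure detection of resources, arXiv:2309.13208.
\bibitem{Brunner13} N. Brunner, M. Navascu\'es, and T. V\'ertesi, Dimension witnesses and quantum state discrimination, Phys. Rev. Lett. {\bf 110}, 150501 (2013).
\bibitem{Manna24} S. Manna, A. Chaturvedi, and D. Saha, Unbounded quantum advantage in communication complexity measured by distinguishability, arXiv:2401.12903.
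\bibitem{Manna26} S. Manna, A. Pandit, A. Chaturvedi, and D. Saha, Entanglement assisted communication complexity measured by distinguishability, arXiv:2603.19105.
\bibitem{Toner03} B. F. Toner and D. Bacon, Communication cost of simulating Bell correlations, Phys. Rev. Lett. {\bf 91}, 187904 (2003).
\bibitem{Renner23} M. J. Renner, A. Tavakoli, and M. T. Quintino, Classical cost of transmitting a qubit, Phys. Rev. Lett. {\bf 130}, 120801 (2023).
\bibitem{Schlosser26} S. Schl\"osser and M. Kleinmann, Bounding the classical cost of simulating quantum behaviors in the prepare-and-measure scenario, arXiv:2603.01255.
\bibitem{deGois26} C. de Gois, T. S. R. Santos, and C. Vieira, Quantum communication and Bell nonlocality require infinite classical communication to simulate, arXiv:2609.04182.
\bibitem{Helstrom76} C. W. Helstrom, {\it Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).
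\bibitem{Stolarsky73} K. B. Stolarsky, Sums of distances between points on a sphere. II, Proc. Amer. Math. Soc. {\bf 41}, 575 (1973).
\bibitem{Skriganov18} M. M. Skriganov, Stolarsky's invariance principle for projective spaces, arXiv:1805.03541.
\bibitem{Welch74} L. R. Welch, Lower bounds on the maximum cross correlation of signals, IEEE Trans. Inf. Theory {\bf 20}, 397 (1974).
\bibitem{Tavakoli21} A. Tavakoli, J. Pauwels, E. Woodhead, and S. Pironio, Correlations in entanglement-assisted prepare-and-measure scenarios, PRX Quantum {\bf 2}, 040357 (2021).
\bibitem{Nussbaum09} M. Nussbaum and A. Szko{\l}a, The Chernoff lower bound for symmetric quantum hypothesis testing, Ann. Statist. {\bf 37}, 1040 (2009).
\bibitem{Cheng26} H.-C. Cheng and P.-C. Liu, Multiple quantum hypothesis testing: One-shot pairwise bounds and sharp asymptotics, arXiv:2606.06246.
\bibitem{Lee26} K.-Y. Lee and L. Lami, Sharp pairwise reduction for quantum hypothesis testing, arXiv:2609.28440.
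\bibitem{Lovasz79} L. Lov\'asz, On the Shannon capacity of a graph, IEEE Trans. Inf. Theory {\bf 25}, 1 (1979).
\bibitem{Briet13} J. Bri\"et, H. Buhrman, M. Laurent, T. Piovesan, and G. Scarpa, Entanglement-assisted zero-error source-channel coding, arXiv:1308.4283.
\bibitem{Tsirelson87} B. S. Tsirelson, Quantum analogues of the Bell inequalities. The case of two spatially separated domains, J. Sov. Math. {\bf 36}, 557 (1987).
\bibitem{Farkas23} M. Farkas, J. Kaniewski, and A. Nayak, Mutually unbiased measurements, Hadamard matrices, and superdense coding, IEEE Trans. Inf. Theory {\bf 69}, 3814 (2023).
\bibitem{Yuen75} H. P. Yuen, R. S. Kennedy, and M. Lax, Optimum testing of multiple hypotheses in quantum detection theory, IEEE Trans. Inf. Theory {\bf 21}, 125 (1975).
\bibitem{Buhrman98} H. Buhrman, R. Cleve, and A. Wigderson, Quantum vs. classical communication and computation, in {\it Proc. 30th ACM STOC} (1998), p. 63.
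\bibitem{Charikar02} M. S. Charikar, Similarity estimation techniques from rounding algorithms, in {\it Proc. 34th ACM STOC} (2002), p. 380.
\bibitem{Lovasz78} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, J. Combin. Theory Ser. A {\bf 25}, 319 (1978).
\bibitem{Goemans95} M. X. Goemans and D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, J. ACM {\bf 42}, 1115 (1995).
\end{thebibliography}
\end{document}
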